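# Gain-Scheduling Controller Synthesis without Rate Measurements: One Extra State Suffices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gain-scheduled output-feedback synthesis with parameter-dependent Lyapunov matrices is a convex problem, but the resulting controllers need the time derivative of the scheduling parameter. Removing this derivative without loss, and without leaving the class of linear parameter-varying controllers, has been an open problem since the 1990s. We show that the standard synthesis inequalities are necessary and sufficient for the existence of a controller that is scheduled on the present parameter value alone. For a plant of order $n$ and any number of parameters, $n+1$ controller states suffice. With two or more parameters, $n$ states do not suffice in general. The construction lifts the controller state into a larger space and attracts it to a moving subspace by means of a parameter-dependent reflection.

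## I. Introduction

We study continuous-time linear parameter-varying (LPV) plants whose parameter $\theta(t)\in\mathbb R^p$ is measured online and has a bounded rate of variation. Rate bounds are exploited by letting the Lyapunov matrix depend on $\theta$. By [1]–[3], the search for a controller and such a Lyapunov matrix reduces to linear matrix inequalities (LMIs) in two functions $X(\theta)$ and $Y(\theta)$. Parameter-dependent LMIs of this kind continue to be used in current designs, e.g., for plants with delays [4].

The controller obtained from these LMIs depends on $\dot\theta(t)$, which is rarely available. We call a controller *rate-free* if its matrices depend on $\theta(t)$ only. Apkarian and Adams [3] regard this property as necessary for practical validity, and they point out that no tractable way is known to enforce it without losing generality.

The usual remedy is to keep either $X$ or $Y$ constant [5], [3], which is conservative. Other sufficient conditions are found, e.g., in [6]. For $p=1$, it is folklore that a change of controller coordinates removes the rate. The closest earlier result for general $p$ is due to Masubuchi and Kurata [7]. They recover the performance of the rate-dependent design by passing $\theta$ through a low-pass filter and scheduling on the filter state. Their controller thus has $p$ additional states on which its matrices depend, and it is no longer an LPV system in $\theta$. To the best of our knowledge, no exact conditions for rate-free LPV controllers have been available for $p\ge2$.

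This paper provides such conditions and determines the required controller order.

1. The LMIs of [1]–[3], with both $X$ and $Y$ parameter-dependent, characterize the existence of a rate-free controller with a parameter-dependent Lyapunov matrix. Measuring the rate does not improve the certified performance.
2. The order $n+1$ suffices for every $p$.
3. For every $n$ and every $p\ge2$, there is a plant for which the order $n$ does not suffice.

Our construction resembles the lifting technique of Rösinger and Scherer [8], [9]. They encode a relation $w=\Delta z$ by the involution $\left(\begin{smallmatrix}-I&2\Delta\\0&I\end{smallmatrix}\right)$, which reflects the stacked signal $\operatorname{col}(w,z)$ across the graph of $\Delta$ and is passive with respect to a suitable scaling. Their Lyapunov matrices are constant, and rates play no role. We lift the controller *state*. A similar reflection then serves as a passive damping term that keeps the state near a moving subspace, and the motion of this subspace generates the missing rate term.

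Several further ideas have precedents. Stacking a state with its parameter multiples is familiar from LPV analysis [10], and non-minimal controller realizations are used for switching in [11]. Our first construction is a version of the fact that every connection is induced by a flat one in higher dimension [12]. The reduction to one extra state follows the corrugation method of Nash [13], see also [14].

Sec. II develops the lifting for an explicit controller of order $n(p+1)$. Sec. III contains the main result and some extensions, and Sec. IV shows by an example that the order $n+1$ is optimal.

**Notation.** We write $\operatorname{He}(M):=M+M^T$, and $\operatorname{col}(\cdot)$ stacks its arguments. Matrix norms are spectral norms, and $e_j$ is a standard unit vector. A function on a compact set $\Theta\subset\mathbb R^p$ is $C^1$ if it is continuously differentiable on a neighborhood of $\Theta$. For such a function $X$, the symbol $\dot X$ denotes the map $(\theta,v)\mapsto\sum_jv_j\partial_jX(\theta)$. For given $\gamma>0$ we abbreviate

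$$\mathcal L(H,\mathcal B,\mathcal C,\mathcal D):=\begin{pmatrix}H&\mathcal B&\mathcal C^T\\ \mathcal B^T&-\gamma I&\mathcal D^T\\ \mathcal C&\mathcal D&-\gamma I\end{pmatrix}.$$

## II. A special case: Lifting onto the parameter graph

### A. Problem formulation

Let $\Theta,\Omega\subset\mathbb R^p$ be nonempty and compact. A locally absolutely continuous trajectory is *admissible* if $\theta(t)\in\Theta$ and $\dot\theta(t)\in\Omega$ almost everywhere. The plant is

$$\begin{pmatrix}\dot x\\ z\\ y\end{pmatrix}=\begin{pmatrix}A&B_1&B\\ C_1&D_1&E\\ C&F&0\end{pmatrix}\begin{pmatrix}x\\ w\\ u\end{pmatrix},\qquad x(t)\in\mathbb R^n, \tag{1}$$

where all matrices are continuous functions of $\theta\in\Theta$. We impose no rank conditions. A controller of order $n_c$ is a system

$$\dot\xi=A_c\xi+B_cy,\qquad u=C_c\xi+D_cy,\qquad \xi(t)\in\mathbb R^{n_c}, \tag{2}$$

whose matrices are continuous in $(\theta,v)\in\Theta\times\Omega$ and are evaluated at $(\theta(t),\dot\theta(t))$. It is *rate-free* if they do not depend on $v$. It is *rate-affine* if $B_c,C_c,D_c$ do not depend on $v$ and

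$$A_c(\theta,v)=A_0(\theta)+\sum_{j=1}^pv_jG_j(\theta) \tag{3}$$

with continuous $A_0,G_j$. The closed loop is described by

$$\begin{pmatrix}\mathcal A&\mathcal B\\ \mathcal C&\mathcal D\end{pmatrix}=\left(\begin{array}{cc|c}A+BD_cC&BC_c&B_1+BD_cF\\ B_cC&A_c&B_cF\\\hline C_1+ED_cC&EC_c&D_1+ED_cF\end{array}\right).$$

We say that the controller is *certified* at level $\gamma$ if some symmetric $C^1$ function $\mathcal X$ of $\theta$ satisfies

$$\mathcal X\succ0,\qquad \mathcal L\big(\dot{\mathcal X}+\operatorname{He}(\mathcal X\mathcal A),\,\mathcal X\mathcal B,\,\mathcal C,\,\mathcal D\big)\prec0\quad\text{on }\Theta\times\Omega. \tag{A}$$

This is the standard test. It guarantees exponential stability and an $L_2$-gain of $w\to z$ below $\gamma$, uniformly over all admissible trajectories [1]–[3].

**Problem 1.** For given $\gamma>0$, decide whether a rate-free controller certified at level $\gamma$ exists, and construct one if so.

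### B. Synthesis with rate measurements

We recall the parameter transformation of [15], [16] in its parameter-dependent form [2], [3]. The decision variables are symmetric $C^1$ functions $X,Y$ of size $n$ and continuous functions $K,L,M,N$, all depending on $\theta$ only. With

$$\begin{pmatrix}\mathbb A&\mathbb B\\ \mathbb C&\mathbb D\end{pmatrix}:=\left(\begin{array}{cc|c}AY+BM&A+BNC&B_1+BNF\\ K&XA+LC&XB_1+LF\\\hline C_1Y+EM&C_1+ENC&D_1+ENF\end{array}\right),$$

the synthesis inequalities on $\Theta\times\Omega$ are

$$\mathbb X:=\begin{pmatrix}Y&I\\ I&X\end{pmatrix}\succ0,\qquad \mathcal L\big(\operatorname{diag}(-\dot Y,\dot X)+\operatorname{He}(\mathbb A),\,\mathbb B,\,\mathbb C,\,\mathbb D\big)\prec0. \tag{S}$$

They are affine in the variables and in $\gamma$.

To relate (A) and (S), take any controller and any $C^1$ function $\mathcal X\succ0$. Let $\operatorname{col}(X,U)$ and $\operatorname{col}(Y,V)$ be the first $n$ columns of $\mathcal X$ and $\mathcal X^{-1}$, respectively. Then

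$$\mathcal X\mathcal Y=\mathcal Z\quad\text{for}\quad\mathcal Y:=\begin{pmatrix}Y&I\\ V&0\end{pmatrix},\quad\mathcal Z:=\begin{pmatrix}I&X\\0&U\end{pmatrix}, \tag{4}$$

which gives $U^TV=I-XY$ and $\mathcal Y^T\mathcal X\mathcal Y=\mathbb X$. The substitution

$$\begin{pmatrix}K&L\\ M&N\end{pmatrix}:=\begin{pmatrix}XAY&0\\0&0\end{pmatrix}+\begin{pmatrix}U^T&XB\\0&I\end{pmatrix}\begin{pmatrix}A_c&B_c\\ C_c&D_c\end{pmatrix}\begin{pmatrix}V&0\\ CY&I\end{pmatrix} \tag{5}$$

yields $\mathcal Z^T\mathcal A\mathcal Y=\mathbb A$, $\mathcal Z^T\mathcal B=\mathbb B$, $\mathcal C\mathcal Y=\mathbb C$ and $\mathcal D=\mathbb D$. By differentiating (4) we obtain

$$\mathcal Y^T\dot{\mathcal X}\mathcal Y=\mathcal Y^T\dot{\mathcal Z}-\mathcal Z^T\dot{\mathcal Y}=\begin{pmatrix}-\dot Y&-\Gamma^T\\-\Gamma&\dot X\end{pmatrix},\qquad\Gamma:=X\dot Y+U^T\dot V. \tag{6}$$

Hence multiplication with $\operatorname{diag}(\mathcal Y,I,I)$ and its transpose turns the large matrix in (A) into the one in (S), *with $K$ replaced by $K-\Gamma$*. The term $\Gamma$ is the source of the rate dependence.

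We also need a Schur complement. If $\Sigma:=\left(\begin{smallmatrix}\gamma I&-\mathbb D^T\\-\mathbb D&\gamma I\end{smallmatrix}\right)\succ0$, eliminating the last two blocks of the large matrix in (S) leaves

$$\begin{pmatrix}Q_Y-\dot Y&(K+K_0)^T\\ K+K_0&Q_X+\dot X\end{pmatrix}. \tag{7}$$

Here $Q_X$ is formed from $X,L,N$, the matrix $Q_Y$ from $Y,M,N$, and $K_0$ from $X,Y,L,M,N$. None of them contains $K$ or a derivative. The diagonal blocks of (7) are the Schur complements of

$$\mathcal L\big(\dot X+\operatorname{He}(XA+LC),\,XB_1+LF,\,C_1+ENC,\,\mathbb D\big), \tag{8}$$

$$\mathcal L\big(-\dot Y+\operatorname{He}(AY+BM),\,B_1+BNF,\,C_1Y+EM,\,\mathbb D\big). \tag{9}$$

**Lemma 1** ([2], [3]). If (S) is feasible, there is a rate-affine controller of order $n$ that is certified at level $\gamma$.

*Proof.* Take $U:=I$ and $V:=I-XY$, which is invertible since $\mathbb X\succ0$. Then $\mathcal X:=\mathcal Z\mathcal Y^{-1}=\mathcal Y^{-T}\mathbb X\mathcal Y^{-1}\succ0$ and $\Gamma=-\dot XY$. Solving (5) with $K+\Gamma$ in place of $K$ gives

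$$D_c=N,\qquad C_c=(M-NCY)V^{-1},\qquad B_c=L-XBN,$$

and (3) with

$$A_0=(K-XAY-XBM-B_cCY)V^{-1},\qquad G_j=(\partial_jX)(X-Y^{-1})^{-1}.$$

Since $\mathcal Y$ is invertible, (S) implies (A). ∎

### C. Closed-loop analysis for lifted controllers

Consider a rate-affine controller of order $n_c$. A *frame* with $m\ge0$ extra states is a $C^1$ function $S$ whose values on $\Theta$ are invertible matrices of size $n_c+m$. For matrices of this size, $[\,\cdot\,]_{11}$ denotes the upper left $n_c\times n_c$ block. Each frame defines the reflection

$$R:=S\operatorname{diag}(I_{n_c},-I_m)S^{-1},$$

which fixes the span of the first $n_c$ columns of $S$.

**Definition 1.** For a frame $S$ and $\kappa>0$, the *lifted controller* is

$$\begin{aligned}\dot\zeta&=\Big(S\operatorname{diag}(A_0,0)S^{-1}-\tfrac\kappa2(I-R)\Big)\zeta+S\operatorname{col}(B_c,0)\,y,\\ u&=\begin{pmatrix}C_c&0\end{pmatrix}S^{-1}\zeta+D_cy.\end{aligned} \tag{10}$$

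This controller is rate-free and of order $n_c+m$. In the moving coordinates $\operatorname{col}(\xi,\eta):=S^{-1}\zeta$ it reads

$$\begin{pmatrix}\dot\xi\\ \dot\eta\end{pmatrix}=\left[\begin{pmatrix}A_0&0\\0&-\kappa I\end{pmatrix}-S^{-1}\dot S\right]\begin{pmatrix}\xi\\ \eta\end{pmatrix}+\begin{pmatrix}B_c\\0\end{pmatrix}y,\qquad u=C_c\xi+D_cy. \tag{11}$$

If $\eta$ is suppressed, then $\xi$ evolves with the state matrix $A_0-[S^{-1}\dot S]_{11}$. We therefore call a frame *$\delta$-accurate* if

$$\big\|G_j+[S^{-1}\partial_jS]_{11}\big\|\le\delta\quad\text{on }\Theta\text{ for }j=1,\dots,p. \tag{12}$$

The other three blocks of $S^{-1}\partial_jS$ are unrestricted.

**Lemma 2 (Lifting of the controller state).** Let a rate-affine controller be certified at level $\gamma$. Then there is a $\delta>0$ with the following property. For every $\delta$-accurate frame, the lifted controller is certified at level $\gamma$ for all sufficiently large $\kappa$.

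*Proof.* By compactness of $\Theta\times\Omega$, we can fix $\delta>0$ such that (A) persists, with the same $\mathcal X$, if each $G_j$ is changed by at most $\delta$ in norm. Let $S$ be $\delta$-accurate and set

$$T:=\operatorname{diag}(I_n,S),\qquad\mathcal X_d:=\operatorname{diag}(\mathcal X,I_m),\qquad\mathcal X_l:=T^{-T}\mathcal X_dT^{-1}\succ0.$$

As in [8, Lemma 1], a congruence diagonalizes the contribution of the reflection:

$$T^T\operatorname{He}\big(\mathcal X_l\operatorname{diag}(0,I-R)\big)T=\operatorname{diag}(0_{n+n_c},4I_m).$$

Thus the damping term in (10) is passive with respect to $\mathcal X_l$ and acts on $\eta$ only.

Let $\mathcal A_0$ be the closed-loop state matrix with $A_0$ in place of $A_c$. A congruence with $\operatorname{diag}(T,I,I)$ transforms the large matrix in (A), formed for (10) and $\mathcal X_l$, into

$$\mathcal L\Big(\dot{\mathcal X}_d+\operatorname{He}\big(\mathcal X_d[\operatorname{diag}(\mathcal A_0,-\kappa I)-T^{-1}\dot T]\big),\ \operatorname{col}(\mathcal X\mathcal B,0),\ \begin{pmatrix}\mathcal C&0\end{pmatrix},\ \mathcal D\Big).$$

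Deleting the rows and columns of $\eta$ leaves the matrix in (A) for the given controller, with $G_j$ replaced by $-[S^{-1}\partial_jS]_{11}$. By (12), this submatrix is uniformly negative definite. The gain $\kappa$ appears only as the summand $-2\kappa I$ in the diagonal block of $\eta$, and all other terms are bounded on $\Theta\times\Omega$. A Schur complement shows that the whole matrix is negative definite for large $\kappa$. ∎

### D. Synthesis with an explicit frame

Take the controller from Lemma 1 and $\delta$ from Lemma 2. Choose polynomial matrices $\hat G_j$ with $\|\hat G_j-G_j\|\le\delta$ on $\Theta$, and define

$$\Delta:=\operatorname{col}(\theta_1I_n,\dots,\theta_pI_n),\qquad \hat G:=\begin{pmatrix}\hat G_1&\cdots&\hat G_p\end{pmatrix}.$$

**Theorem 1.** If (S) is feasible, the following rate-free controller of order $n(p+1)$ is certified at level $\gamma$ for all sufficiently large $\kappa$:

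$$\begin{aligned}\begin{pmatrix}\dot\zeta_0\\ \dot\zeta_1\end{pmatrix}&=\begin{pmatrix}I\\ \Delta\end{pmatrix}(A_0\xi+B_cy)-\kappa\begin{pmatrix}\hat G\\ I+\Delta\hat G\end{pmatrix}\eta,\qquad u=C_c\xi+D_cy,\\ \eta&:=\zeta_1-\Delta\zeta_0,\qquad\xi:=\zeta_0-\hat G\eta.\end{aligned}$$

*Proof.* This is (10) for

$$S=\begin{pmatrix}I&\hat G\\ \Delta&I+\Delta\hat G\end{pmatrix},\qquad S^{-1}=\begin{pmatrix}I+\hat G\Delta&-\hat G\\-\Delta&I\end{pmatrix}.$$

Since $[S^{-1}\partial_jS]_{11}=-\hat G\,\partial_j\Delta=-\hat G_j$, the frame is $\delta$-accurate, and Lemma 2 applies. ∎

For this frame, $R$ reflects across the graph of $\Delta$. If $\hat G=0$, it is the lifted block of [8] with its two components interchanged. The matrix $\hat G$ tilts the direction of the reflection, and this tilt produces the rate term.

## III. A framework for rate-free synthesis

### A. Frames with one extra state

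The frame in Theorem 1 spends $n$ states on each parameter. Since (12) only asks for approximate equality, a single extra state can be reused for all of them. We compose the frame from lifted blocks

$$\rho(\beta):=\begin{pmatrix}-I_{n_c}&\beta\\0&1\end{pmatrix},\qquad\beta\in\mathbb R^{n_c},$$

whose arguments are small and oscillate rapidly as functions of $\theta$.

**Lemma 3.** For all continuous $G_1,\dots,G_p:\Theta\to\mathbb R^{n_c\times n_c}$ and all $\delta>0$, there is a $\delta$-accurate frame with $m=1$. If $p=1$, there is one with $m=0$.

*Proof.* Choose polynomial matrices $\hat G_j$ with $\|\hat G_j-G_j\|\le\delta/2$ on $\Theta$. If $p=1$, the solution of $S'=-S\hat G_1$, $S(0)=I$, is a frame with $m=0$ that satisfies (12). Now let $p$ be arbitrary.

**Step 1** (*Product of three lifted blocks*). For smooth functions $\alpha,\beta:\mathbb R^p\to\mathbb R^{n_c}$, define

$$H:=\rho(\beta)\rho(\alpha)^T\rho(\beta)=\begin{pmatrix}-(I+\beta\alpha^T)&(2+\alpha^T\beta)\beta\\-\alpha^T&1+\alpha^T\beta\end{pmatrix}.$$

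Each factor is an involution, so $H^{-1}=H$. We compute

$$\begin{aligned}{}[H\partial_iH]_{11}&=(I+\beta\alpha^T)\,\partial_i(\beta\alpha^T)-(2+\alpha^T\beta)\,\beta\,\partial_i\alpha^T\\&=(\partial_i\beta)\alpha^T-\beta\,\partial_i\alpha^T+(\alpha^T\partial_i\beta)\,\beta\alpha^T.\end{aligned} \tag{13}$$

**Step 2** (*Adding a term of rank one*). Fix indices $j,\ell$ and a polynomial function $b:\mathbb R^p\to\mathbb R^{n_c}$. For $\lambda\ge1$, let $H_\lambda$ be the matrix $H$ for

$$\alpha:=\lambda^{-1/2}\cos(\lambda\theta_j)\,e_\ell,\qquad\beta:=\lambda^{-1/2}\sin(\lambda\theta_j)\,b(\theta).$$

Let $\delta_{ij}$ be the Kronecker symbol. Uniformly on $\Theta$, the first two terms in the last line of (13) add up to

$$\delta_{ij}\big(\cos^2(\lambda\theta_j)+\sin^2(\lambda\theta_j)\big)\,be_\ell^T+O(1/\lambda).$$

The third term is $O(1/\lambda)$, and $H_\lambda=\operatorname{diag}(-I,1)+O(\lambda^{-1/2})$.

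If $S$ is any frame with $m=1$ that does not depend on $\lambda$, then $S_\lambda:=SH_\lambda$ is a frame with

$$S_\lambda^{-1}\partial_iS_\lambda=H_\lambda(S^{-1}\partial_iS)H_\lambda+H_\lambda\partial_iH_\lambda.$$

Conjugation with $\operatorname{diag}(-I,1)$ does not change the upper left block. For all $i$ we conclude

$$[S_\lambda^{-1}\partial_iS_\lambda]_{11}=[S^{-1}\partial_iS]_{11}+\delta_{ij}\,be_\ell^T+O(\lambda^{-1/2})\quad\text{uniformly on }\Theta. \tag{14}$$

**Step 3** (*Iteration*). Start with $S=I$ and apply Step 2 once for each of the $pn_c$ pairs $(j,\ell)$, with $b:=-\hat G_je_\ell$. In each step, choose $\lambda$ so large that the error in (14) is at most $\delta/(2pn_c)$. This is possible because the frame from the previous steps is already fixed. Since $\sum_\ell\hat G_je_\ell e_\ell^T=\hat G_j$, the final frame satisfies (12). ∎

### B. Exact synthesis conditions

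The following main result solves Problem 1.

**Theorem 2.** For the plant (1) and $\gamma>0$, the following statements are equivalent.

(a) The inequalities (S) are feasible.

(b) Some controller (2), of any order and with any continuous dependence on the rate, is certified at level $\gamma$.

(c) Some rate-free controller of order $n+1$ is certified at level $\gamma$.

The controller matrices in (c) can be chosen as polynomials in $\theta$. If $p=1$, the order $n+1$ can be replaced by $n$.

*Proof.* Lemmas 1, 2 and 3 show that (a) implies (c), also with order $n$ if $p=1$. Since (A) is strict on a compact set, it persists if the controller matrices are replaced by sufficiently close polynomials. Clearly, (c) implies (b). The implication from (b) to (a) is proved in the Appendix. ∎

In particular, the infimal certified gain over all rate-free controllers is the value of a convex program. By strictness, the variables in (S) can be taken as polynomials. For polynomial data on polytopes, the usual convergent relaxations [18] therefore apply without change.

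**Remark 1.** The frame of Lemma 3 can oscillate very fast, and the required $\kappa$ can be very large. The controller of Theorem 1 has more states, but it is given in closed form and involves no oscillations. We claim no a priori bound on $\kappa$ in either case.

### C. Direct extensions

The removal of the rate from a given controller does not rely on a Lyapunov certificate.

**Theorem 3.** Let a rate-affine controller of order $n_c$ render the closed loop exponentially stable, uniformly over all admissible trajectories. For every $\varepsilon>0$, there is a rate-free controller of order $n_c+1$ with the same property, such that the two closed-loop maps $w\to z$ differ by less than $\varepsilon$ in $L_2$-induced norm along every admissible trajectory.

*Proof.* Let $ce^{-2a(t-s)}$ with $a>0$ bound the norm of the closed-loop transition matrix. Take a $\delta$-accurate frame from Lemma 3. By (11), the loop with the lifted controller can be written with $\chi:=\operatorname{col}(x,\xi)$ as

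$$\dot\chi=\mathcal A\chi+\mathcal Bw+d,\qquad z=\mathcal C\chi+\mathcal Dw,$$

$$d=E_1\chi+E_2\eta,\qquad\dot\eta=(E_4-\kappa)\eta+E_3\chi.$$

Here $\|E_1\|\le c_1\delta$ with $c_1:=\max_{v\in\Omega}\sum_j|v_j|$. The terms $E_2,E_3,E_4$ are bounded by a constant $c_S$ that depends on $S$ but not on $\kappa$.

Consider the $L_2$-norm and the norm $\sup_te^{at}\|\cdot(t)\|$. In both, Young's inequality bounds the gain of $d\to\chi$ by $c/a$, and the gain of $\chi\to\eta$ by $c_S/(\kappa-c_S-a)$ if $\kappa>c_S+a$. The loop gain is thus at most

$$q:=\frac ca\Big(c_1\delta+\frac{c_S^2}{\kappa-c_S-a}\Big).$$

We can make $q$ arbitrarily small by choosing first $\delta$, then $S$, and then $\kappa$.

For $q<1$, the small-gain estimate on finite intervals in the weighted norm gives uniform exponential stability. This carries over to the state $\zeta$, since $S$ and $S^{-1}$ are bounded. For zero initial conditions, the estimate in $L_2$ gives $\|\chi-\chi_0\|_2\le\frac q{1-q}\|\chi_0\|_2$, where $\chi_0$ is the response with the given controller. Since $\|\chi_0\|_2$ is bounded by a fixed multiple of $\|w\|_2$, the claim follows. ∎

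Three further consequences can be read off from the proofs.

*Multiple objectives.* Lemma 2 applies to finitely many inequalities (A) at once, each with its own channel and Lyapunov matrix, by taking the smallest $\delta$ and the largest $\kappa$. The output constraints of $\mathcal H_2$-type specifications are preserved as well, because $\mathcal C\mathcal X^{-1}\mathcal C^T$ and $\mathcal D$ are not changed by the lifting.

*Nested controllers.* Suppose that all matrices of the rate-affine controller are block lower triangular, as for the nested structures in [8]. Assign one extra state to each subcontroller. In Step 2 of Lemma 3, use the extra state of the subcontroller that contains the index $\ell$, and extend $H_\lambda$ by the identity on the other extra states. Then $H_\lambda$, $S$ and (10) are block lower triangular, so the communication structure is retained.

*Measurement errors.* The polynomial controller in Theorem 2 may be evaluated at $\theta(t)+e(t)$. By uniform continuity, the dissipation inequality (A) persists for all measurable $e$ of sufficiently small amplitude. No bound on $\dot e$ is required.

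## IV. Example: The extra state is needed

**Theorem 4.** For every $n\ge1$ and $p\ge2$, there is a plant (1) of order $n$, with boxes $\Theta$ and $\Omega$, such that (S) is feasible for $\gamma=1$, while no rate-free controller of order at most $n$ is certified at level $1$.

*Proof.* It suffices to treat $p=2$, since further parameters can be added as dummies. Let $\Theta:=[0,1]^2$, $\Omega:=[-1,1]^2$, $\varphi(t):=3t^2-2t^3$ and $0<\varepsilon\le\frac12$. Define the scalar functions

$$\mu:=3+\varphi(\theta_1),\qquad\nu:=3+\varphi(\theta_2),\qquad k_j:=\varphi'(\theta_j)+\varepsilon\in[\varepsilon,2],$$

$$f:=\sqrt{\nu^2-k_2-1},\qquad h:=(\mu-\nu)/f,\qquad g:=\sqrt{\mu^2-k_1-1+h^2}.$$

With $x,w_1,w_2,u,y$ taking values in $\mathbb R^n$, the plant is

$$\dot x=-\nu x+w_1+fw_2,\qquad z=\operatorname{col}(x,\,gx+u),\qquad y=hx+w_2.$$

**Step 1** (*Feasibility of (S)*). For all $L,M,N$ with $\Sigma\succ0$, the matrices in (7) satisfy

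$$Q_X\succeq(X-\mu I)^2-k_1I,\qquad Q_Y\succeq(Y-\nu I)^2-k_2I. \tag{15}$$

Indeed, $x^TQ_Xx$ is the maximum over $(w,r)$ of the quadratic form of (8), without $\dot X$, at $\operatorname{col}(x,w,r)$. The choice $w=\operatorname{col}(Xx,-hx)$, $r=C_1x$ annihilates the terms with $L$ and $N$. It gives the first bound, because $\nu+fh=\mu$ and $1+g^2-h^2=\mu^2-k_1$. For (9), the choice $w=B_1^Tx$, $r=\operatorname{col}(Yx,0)$ gives the second bound, because $1+f^2=\nu^2-k_2$.

Equality holds in (15) for $N=0$, $L=-fX-hI$ and $M=-gY$. With $X=\mu I$, $Y=\nu I$ and $K=-K_0$, the matrix (7) becomes $\operatorname{diag}\big(-(k_2+\dot\nu)I,\,-(k_1-\dot\mu)I\big)\preceq-\varepsilon I$. Since also $\mathbb X\succ0$, (S) holds.

**Step 2** (*Bounds for rate-free controllers*). Suppose that a rate-free controller of order at most $n$ is certified at level $1$. After appending decoupled stable states, we can assume $n_c=n$, so that $U$ and $V$ in (4) are square. The matrices (5) do not depend on $v$. By (6) and (7),

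$$\begin{pmatrix}Q_Y-\dot Y&(K+K_0-\Gamma)^T\\ K+K_0-\Gamma&Q_X+\dot X\end{pmatrix}\preceq0\quad\text{on }\Theta\times\Omega. \tag{16}$$

Evaluating the diagonal blocks at $v=0$ and $v=\pm e_j$, and using (15), we get

$$\|X-\mu I\|\le\sqrt{k_1},\qquad\|Y-\nu I\|\le\sqrt{k_2},\qquad\|\partial_jY\|\le k_2. \tag{17}$$

Let $\Gamma_j:=X\partial_jY+U^T\partial_jV$. Take (16) at $v=-e_j$, apply a congruence with $\operatorname{diag}(I,-I)$, and average the result with (16) at $v=e_j$. The terms $K+K_0$, $\dot X$ and $\dot Y$ cancel, which leaves $\left(\begin{smallmatrix}Q_Y&-\Gamma_j^T\\-\Gamma_j&Q_X\end{smallmatrix}\right)\preceq0$. With (15) we infer

$$\|\Gamma_j\|\le\sqrt{k_1k_2}. \tag{18}$$

By (17), $\frac32I\preceq X,Y\preceq6I$. Hence $XY-I=(X-Y^{-1})Y$ has an inverse of norm at most $1$, and $U,V$ are invertible because $U^TV=I-XY$. From now on, the constants in $O(\cdot)$ depend on $n$ only.

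**Step 3** (*Integration along the boundary*). We have

$$\operatorname{tr}\big((XY-I)^{-1}\Gamma_j\big)=\operatorname{tr}\big((XY-I)^{-1}X\partial_jY\big)-\partial_j\log|\det V|.$$

Integrate this identity counterclockwise along the boundary of $\Theta$. The last term contributes zero. On the boundary, $k_1$ or $k_2$ equals $\varepsilon$, so (18) gives

$$\oint\operatorname{tr}\big((XY-I)^{-1}X\,dY\big)=O(\sqrt\varepsilon). \tag{19}$$

We now evaluate the same integral by means of (17). On the edges $\theta_2\in\{0,1\}$ we have $k_2=\varepsilon$, and they contribute $O(\varepsilon)$. On the edges $\theta_1\in\{0,1\}$, the function $\mu$ is constant, $X=\mu I+O(\sqrt\varepsilon)$ and $\|\partial_2Y\|\le2$. There the integrand equals $\partial_2\log\det(\mu Y-I)+O(\sqrt\varepsilon)$. At the corners, $Y=\nu I+O(\sqrt\varepsilon)$.

The edge with $\mu=4$ is traversed from $\nu=3$ to $\nu=4$, and the edge with $\mu=3$ in the opposite direction. The integral therefore equals

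$$n\log\frac{15}{11}+n\log\frac8{11}+O(\sqrt\varepsilon)=n\log\frac{120}{121}+O(\sqrt\varepsilon).$$

This contradicts (19) if $\varepsilon$ is sufficiently small. ∎

For this plant, every method that returns a rate-free controller of the plant's order together with a certificate (A) fails at $\gamma=1$. This includes the designs with constant $X$ or constant $Y$. Theorem 2 reaches this level with one more state. Note that Theorem 4 concerns certified performance. It makes no claim about controllers of order $n$ whose gain is established by other means.

## V. Conclusions

Lifting the controller state shows that the classical LMIs for rate-bounded gain-scheduling are exact for controllers that never see the rate. The worst-case controller order is $n$ for one parameter and $n+1$ for two or more. It remains to quantify the trade-off between the number of extra states, the damping gain, and the sensitivity to errors in the measured parameter.

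## Appendix: Proof of (b) ⇒ (a) in Theorem 2

This is an elimination argument in the spirit of [1], [3]. We give it in full because no rank conditions are assumed. We use the projection lemma [17]: for symmetric $P$, the inequality $P+\operatorname{He}(W_1^TLW_2)\prec0$ has a solution $L$ if and only if $P$ is negative definite on $\ker W_1$ and on $\ker W_2$.

**Step 1** (*Rate-dependent variables*). Let (A) hold. Define $X,Y$ by (4) and $L,M,N$ by (5). The latter are continuous functions of $(\theta,v)$. Each of the two block columns of $\mathcal Y$ has full column rank, so (8) and (9) are negative definite on $\Theta\times\Omega$. Moreover, $\mathbb X\succeq0$ and $Y\succ0$. Adding a small positive multiple of $I$ to $X$ gives $\mathbb X\succ0$ and keeps (8) negative definite.

**Step 2** (*Removing the rate at a fixed parameter*). Fix $\theta\in\Theta$ and some $v_0\in\Omega$, and set $N_0:=N(\theta,v_0)$. Then $\Sigma\succ0$ for $N=N_0$. The variables $L$ and $N$ enter (8) through

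$$\operatorname{He}\Big(\operatorname{col}(L,0,EN)\begin{pmatrix}C&F&0\end{pmatrix}\Big).$$

Hence, for each $v\in\Omega$, the matrix (8) with $N=N_0$ and $L=0$ is negative definite on $\ker\begin{pmatrix}C&F&0\end{pmatrix}$. It is also negative definite on $\ker\begin{pmatrix}I&0&0\end{pmatrix}$, since $\Sigma\succ0$. The projection lemma provides some $L_v$ that renders (8) negative definite at $(\theta,v)$ with $N=N_0$.

By a Schur complement, this means $\dot X(\theta,v)+Q_X(L_v)\prec0$, where

$$Q_X(L)=Q_0+\operatorname{He}(LQ_1)+LQ_2L^T,\qquad Q_2\succeq0,$$

and $Q_0,Q_1,Q_2$ do not depend on $v$. Since $\Omega$ is compact, finitely many of the matrices $L_v$ suffice to cover it. We can thus find $\sigma>0$ such that, for each $v\in\Omega$, one of them satisfies

$$\dot X(\theta,v)+Q_X(L_v)+\sigma L_vL_v^T\prec0.$$

Completing the square shows that $L_0:=-Q_1^T(Q_2+\sigma I)^{-1}$ minimizes $Q_X(L)+\sigma LL^T$ in the semidefinite order. Therefore $(L_0,N_0)$ renders (8) negative definite for all $v\in\Omega$.

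The variables $M$ and $N$ enter (9) through

$$\operatorname{He}\Big(\operatorname{col}(B,0,E)\begin{pmatrix}M&NF&0\end{pmatrix}\Big).$$

The same argument, applied to $M^T$, gives $M_0$ such that $(M_0,N_0)$ renders (9) negative definite for all $v\in\Omega$.

**Step 3** (*Continuity in the parameter*). By compactness of $\Omega$, the constant triple $(L_0,M_0,N_0)$ remains feasible on a neighborhood of $\theta$ in $\Theta$. Finitely many such neighborhoods cover $\Theta$. Since (8) and (9) are affine in $(L,M,N)$, a subordinate partition of unity yields continuous functions $L,M,N$ of $\theta$ alone for which both are negative definite on $\Theta\times\Omega$.

Finally, $K:=-K_0$ is a continuous function of $\theta$. It makes (7) block diagonal and negative definite, which proves (S). ∎
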